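\documentclass[times,sort&compress,3p]{elsarticle}
\usepackage{amsthm,amsmath,amssymb,bm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Cb}{C_n^{\beta}}
\newcommand{\Cd}{C_n^{\mathrm{Dir}}}

\begin{document}

\begin{frontmatter}

\title{Estimators that are better than the empirical beta copula at every copula}
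\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smooth nonparametric copula estimators are usually compared with the empirical beta copula by simulating their integrated mean squared error (IMSE) in a few models. Here the comparison is made over all copulas at a fixed sample size. In every dimension and for every $n\ge3$, some rank-based genuine copula estimator is shown to have strictly smaller IMSE than the empirical beta copula at every copula. For large $n$, the improvement can in addition be made of first order on any prescribed finite collection of regular parametric models. In the bivariate case, the IMSE at independence can be divided by $2.5$ while being lowered at all other copulas. The data-adaptive estimators of Kojadinovic and Yi are shown not to be uniform improvements. Finally, changing only the dependence within the beta kernels gives an explicit estimator, free of tuning parameters, that is admissible for all sample sizes and dimensions.
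\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\bm X_1,\dots,\bm X_n$ be independent copies of a $d$-dimensional random vector, $d\ge2$, with unknown continuous margins and unknown copula $C$. The classical nonparametric estimator of $C$ is the empirical copula \cite{Deh79,Rus76}. The empirical beta copula \cite{SST17}, a special case of the empirical Bernstein copula \cite{SanSat04}, replaces each of its atoms by a product of beta distributions. It is a genuine copula, needs no tuning, and has become the benchmark for smooth estimators.

Kojadinovic and Yi \cite{KojYi21} varied the spread of the smoothing and let its shape depend on the data. They singled out two estimators whose integrated mean squared error (IMSE) was below that of the empirical beta copula in each of their experiments. Their theory, continued in \cite{Koj22,KojYi23}, shows that all these estimators have the same first-order asymptotics, and so does not rank them. The question behind their work was left open: \emph{is any estimator better than the empirical beta copula at every copula?}

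The theoretical comparisons that we know of are asymptotic and concern a fixed smooth target. For copulas, Janssen et al.\ \cite{JSV12} expand the bias and variance of Bernstein estimators; data-driven choices of the degree are proposed in \cite{LuGho21}. For a univariate distribution function (d.f.), the gain from smoothing goes back to \cite{Rea72}, and its exact second-order size over smoothness classes is given in \cite{GolLev96}. Exact results point the other way. The empirical d.f.\ is admissible \cite{CohKuo85}, and Stein's paradox does not occur for products of problems with finite sample spaces \cite{Gut82}. Since ranks take finitely many values, one might expect a negative answer.

The answer is positive. Theorem~\ref{thm:main} gives, for all large $n$, a genuine copula estimator that beats the empirical beta copula at every copula, singular ones included, and does so by a constant factor on prescribed parametric models. Theorem~\ref{thm:alln} shows that a strict uniform improvement exists as soon as $n\ge3$. On the other hand, the estimators of \cite{KojYi21} are not such improvements (Proposition~\ref{prop:KY}). The defect that we exploit is the independence of the coordinates within each beta kernel. With a suitable dependence and the same margins, the estimator becomes admissible (Theorem~\ref{thm:dir}).

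Several ingredients are classical. We use the shrinkage of James and Stein \cite{JamSte61,Ste81}, in the form adapted to unequal variances \cite{Boc75}, and the reduction of admissibility questions to differential inequalities \cite{Bro71,GhoSin81}. Theorem~\ref{thm:dir} applies the stepwise Bayes method \cite{CohKuo85,Hsu79} to the Bayesian bootstrap \cite{Rub81}. The main new step is the solution of the relevant differential inequality on the set of all copulas.

Section~\ref{sec:setting} introduces the estimators and compares those of \cite{KojYi21} with the empirical beta copula. The uniform improvements are the subject of Section~\ref{sec:main}, and the admissible estimator that of Section~\ref{sec:dir}. Longer proofs are deferred to four appendices.

\section{Smooth empirical copulas and their risks}
\label{sec:setting}

Let $\Cc$ be the set of $d$-dimensional copulas. It is convex and compact, and on it uniform, $L^2$ and weak convergence coincide. We write $\Pi$, $M$ and $W$ for the independence, comonotone and (if $d=2$) countermonotone copulas, and $\|\cdot\|$ for the norm of $L^2=L^2([0,1]^d)$.

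Let $R_{ij}$ be the rank of $X_{ij}$ among $X_{1j},\dots,X_{nj}$, and let $\bm R=(R_{ij})$. An \emph{estimator} is a function $\delta$ of $\bm R$ with values in $L^2$. Its risk is its IMSE,
$$
\Rc(\delta,C)=\Ex_C\|\delta-C\|^2 .
$$
It is \emph{admissible} if no estimator has a risk that is at most as large at all $C\in\Cc$ and smaller at some $C$. The risk is convex in $\delta$. It is continuous in $C$, since the probability of each value of $\bm R$ is. Replacing $\delta$ by its $L^2$ projection onto $\Cc$ gives a genuine copula and does not increase the risk at any $C$.

Let $F_{n,r}$ be the d.f.\ of the Beta$(r,n+1-r)$ distribution, so that $F_{n,r}(u)$ is the probability that a Binomial$(n,u)$ variable is at least $r$. The empirical copula and the empirical beta copula are
$$
C_n(\bm u)=\frac1n\sum_{i=1}^n\prod_{j=1}^d\1(R_{ij}\le nu_j),\qquad
\Cb(\bm u)=\frac1n\sum_{i=1}^n\prod_{j=1}^dF_{n,R_{ij}}(u_j).
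$$
For $\rho\in(1,n)$, let $F^\rho_{n,r}(u)$ be the probability that a beta-binomial variable with $n$ trials and shape parameters $u(n-\rho)/(\rho-1)$ and $(1-u)(n-\rho)/(\rho-1)$ is at least $r$. The estimator recommended in \cite{KojYi21} is the genuine copula
$$
C_n^\rho(\bm u)=\frac1n\sum_{i=1}^n\Cb\{F^\rho_{n,R_{i1}}(u_1),\dots,F^\rho_{n,R_{id}}(u_d)\},
$$
with $\rho=4$. As shown there, both $\Cb$ and $C_n^\rho$ can be written as
\begin{equation}\label{eq:mix}
\bm u\mapsto\int C_n(\bm w)\,\dd\nu_{\bm u}(\bm w).
\end{equation}
The $j$th margin of $\nu_{\bm u}$ does not depend on the data and has mean $u_j$ and variance $\rho u_j(1-u_j)/n$, where $\rho=1$ for $\Cb$.

Let $\bm U_1,\dots,\bm U_n$ be the unobservable sample from $C$ given by the probability integral transforms, and let $G_n$ be its empirical d.f. Copulas being Lipschitz, $\|C_n-C\|_\infty\le(d+1)\|G_n-C\|_\infty+d/n$. All moments of $\sqrt n\|G_n-C\|_\infty$ are bounded uniformly in $n$ and $C$ \cite[Theorem~2.14.1]{vdVW96}. Hence \eqref{eq:mix} gives
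\begin{equation}\label{eq:rootn}
\sup_{C\in\Cc}\Rc(\Cb,C)=O(n^{-1}).
\end{equation}

The ordering observed in the experiments of \cite{KojYi21} can be reversed at first order, even for smooth copulas close to $\Pi$. The following result is proven in Appendix~\ref{app:rest}.

\begin{prop}[$C_n^\rho$ is not a uniform improvement]\label{prop:KY}
Let $d=2$ and $\rho>1$. There are copulas $A_n$, with analytic densities bounded by $2$, such that
$$
\lim_{n\to\infty}n\{\Rc(C_n^\rho,A_n)-\Rc(\Cb,A_n)\}=\frac1{60}\int_0^1\bigl\{e^{-\rho u(1-u)/2}-e^{-u(1-u)/2}\bigr\}^2\dd u>0 .
$$
\end{prop}

The proof uses only the margins of $\nu_{\bm u}$. It therefore covers every choice of smoothing copula, as well as the second estimator suggested in \cite{KojYi21}, which has beta margins and is within $d/n$ of a function of the form \eqref{eq:mix}.

\section{Uniform improvements of the empirical beta copula}
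\label{sec:main}

\subsection{Main results}

Call $\Kc\subset\Cc$ \emph{regular} if it is a finite union of sets $\{C_t:t\in T\}$ with the following properties. The set $T$ is a compact subset of an open set $O\subset\R^\ell$, $\ell\ge0$. The map $t\mapsto C_t$ from $O$ to $L^2$ is continuously differentiable with injective derivative. Each $C_t$ has a density that is positive almost everywhere. Examples are finite sets of copulas with positive densities and compact pieces of the normal and Frank families.

\begin{thm}[Uniform improvement with first-order gains]\label{thm:main}
Let $d\ge2$ and let $\Kc$ be regular. There exist $c>0$, $n_0$ and admissible estimators $\hat C_n$ with values in $\Cc$ such that, for all $n\ge n_0$:
\begin{enumerate}
\item[(i)] $\Rc(\hat C_n,C)\le\Rc(\Cb,C)-cn^{-2}$ for every $C\in\Cc$;
\item[(ii)] $\Rc(\hat C_n,C)\le(1-c)\,\Rc(\Cb,C)$ for every $C\in\Kc$;
\item[(iii)] if $d=2$, $\Rc(\hat C_n,\Pi)\le\frac25\,\Rc(\Cb,\Pi)$.
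\end{enumerate}
\end{thm}

Assertion (i) has no remainder term and places no condition on $C$. Assertion (ii) cannot be extended to all of $\Cc$; see Remark~\ref{rem:M}. If no lower bound on the gain is asked for, large samples are not needed, as shown in Appendix~\ref{app:alln}.

\begin{thm}[Uniform improvement at every sample size]\label{thm:alln}
For all $d\ge2$ and $n\ge3$, there is an admissible estimator with values in $\Cc$ whose risk is strictly smaller than that of $\Cb$ at every copula. The same holds with $C_n^\rho$, $1<\rho<n$, in place of $\Cb$.
\end{thm}

\subsection{Construction}

Write $\mathrm{D}(\delta,C)=\Rc(\delta,C)-\Rc(\Cb,C)$. Theorem~\ref{thm:main} combines two modifications of $\Cb$. Each changes only finitely many of its coordinates in $L^2$.

The first corrects the shape of the smoothing. Passing from the $\bm U_i$ to scaled ranks moves all points near $\bm x$ by almost the same random vector. Its covariance matrix is about $n^{-1}(\sigma^{jl}(\bm x))_{j,l}$, where
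$$
\sigma^{jl}(\bm x)=\Cov\{\1(U_{1j}\le x_j),\1(U_{1l}\le x_l)\}.
$$
The beta kernels reproduce the variances $\sigma^{jj}$ but not the covariances. They thus smooth too much in some directions and too little in others. Appendix~\ref{app:slack} turns this into a gain that is uniform over $\Cc$.

\begin{prop}[Uniform gain]\label{prop:slack}
There exist $c>0$ and estimators $\delta_n$ such that $\sup_{C\in\Cc}\mathrm{D}(\delta_n,C)\le-cn^{-2}$ for all large $n$.
\end{prop}

The second modification shrinks $\Cb$ towards a model. Plain James--Stein shrinkage would change the risk by terms of order $n^{-2}$ and of unknown sign far from the model. Appendix~\ref{app:shrink} tapers it so that the possible loss is of smaller order.

\begin{prop}[Shrinkage]\label{prop:shrink}
In each of the following cases, there are estimators $\delta_n$ that satisfy $\sup_{C\in\Cc}\mathrm{D}(\delta_n,C)\le o(n^{-2})$ and have the stated property.
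\begin{enumerate}
\item[(a)] If $\Kc$ is regular, $\limsup_n n\sup_{C\in\Kc}\mathrm{D}(\delta_n,C)<0$.
\item[(b)] If $d=2$, $\limsup_n n\,\mathrm{D}(\delta_n,\Pi)<-1/60$.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:adm}
For every estimator $\delta$, there is an admissible estimator with values in $\Cc$ whose risk is nowhere larger than that of $\delta$.
\end{lem}

\begin{proof}[\bf Proof]
The $\Cc$-valued estimators whose risk is nowhere larger than that of $\delta$ form a nonempty compact set. Choose one that minimizes the Bayes risk for a prior with full support in $\Cc$. If it were dominated, the projection of the dominating estimator would belong to the same set. By continuity of the risks, it would have a smaller Bayes risk, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Form a convex combination, with fixed positive weights, of the estimators of Propositions~\ref{prop:slack} and~\ref{prop:shrink}(a) and, if $d=2$, of Proposition~\ref{prop:shrink}(b). Give the last one a weight close to $1$, and apply Lemma~\ref{lem:adm}. Convexity of the risk gives (i) and, with \eqref{eq:rootn}, gives (ii). If $d=2$, it also gives $\limsup_n n\,\mathrm{D}(\hat C_n,\Pi)<-1/60$.

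Under $\Pi$ and at a point $\bm w$ of the grid $\{0,1/n,\dots,1\}^2$, the variable $nC_n(\bm w)$ is hypergeometric. So $C_n(\bm w)$ is unbiased with variance $w_1(1-w_1)w_2(1-w_2)/(n-1)$. By \eqref{eq:mix} and Jensen's inequality, $\Cb$ is unbiased and $\Rc(\Cb,\Pi)\le1/\{36(n-1)\}$. Since $1-36/60=2/5$, (iii) follows.
\end{proof}

\section{An admissible estimator with beta kernels}
\label{sec:dir}

Let $E_0,\dots,E_n$ be independent standard exponential variables, independent of the data. Define $\bm V_i=(V_{i1},\dots,V_{id})$ by
$$
V_{ij}=\frac{E_0+\sum_{l=1}^nE_l\,\1(R_{lj}<R_{ij})}{E_0+\dots+E_n},
$$
and set
$$
\Cd(\bm u)=\frac1n\sum_{i=1}^n\Pr(\bm V_i\le\bm u\mid\bm R).
$$
We call $\Cd$ the \emph{empirical Dirichlet copula}. Given $\bm R$, the d.f.\ of $V_{ij}$ is $F_{n,R_{ij}}$. The kernels thus have the same margins as those of $\Cb$, and $\Cd$ is a genuine copula. Only the dependence within each kernel has changed. If $d=2$, the law of $\bm V_i$ is a bivariate beta distribution in the sense of \cite{OlkTri15}, with parameters read from the four quadrant counts around $\bm X_i$.

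\begin{thm}[$\Cd$ is admissible]\label{thm:dir}
For all $n\ge1$ and $d\ge2$, any estimator whose risk is nowhere larger than that of $\Cd$ is equal to $\Cd$. Moreover, $\|\Cd-\Cb\|^2\le Kn^{-3/2}$ for all $\bm R$, where $K$ depends only on $d$.
\end{thm}

The proof is given in Appendix~\ref{app:rest}. By \eqref{eq:rootn}, the risks of $\Cd$ and $\Cb$ differ by $O(n^{-5/4})$ uniformly over $\Cc$. Admissibility is therefore obtained at no first-order cost.

\begin{remark}\label{rem:M}
If $C=M$, then $\Cd=M$ almost surely, so that $\Rc(\Cb,M)=O(n^{-3/2})$. No estimator can thus improve on $\Cb$ by an amount of order $n^{-1}$ at every copula. Nor can the constant factor in Theorem~\ref{thm:main}(ii) be had for $\Cd$ in place of $\Cb$, at even one copula, without an increase in risk elsewhere.
\end{remark}

\section{Concluding remarks}

The empirical beta copula can be improved at all copulas simultaneously, with gains on parametric models that persist as $n$ grows. Increasing the dispersion of the smoothing by a fixed factor does not achieve this. With the kernel dependence of Section~\ref{sec:dir}, no uniform improvement is possible at all.

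These results have limits. The constants $c$ and $n_0$ of Theorem~\ref{thm:main} come from compactness arguments, and we have not estimated them. The estimator of Theorem~\ref{thm:alln} is the solution of a minimax problem and is not given in closed form. The estimator $\Cd$ is explicit and easy to sample from, but we do not claim that it dominates $\Cb$. Finding a simple uniform improvement for the sample sizes considered in \cite{KojYi21} remains open.

\setcounter{section}{0}
\renewcommand{\thesection}{\Alph{section}}

\section{Proof of Proposition~\ref{prop:slack}}
\label{app:slack}

In the appendices, ``smooth'' means infinitely differentiable on the closed cube. The constants $K,c>0$ may change from line to line. They, and the constants in $O(\cdot)$, depend neither on $C$ nor on $n$. We write $C(f)=\int f\,\dd C$. For $e\in L^2$, let $Ie(\bm x)=\int_{[\bm x,\bm1]}e(\bm u)\,\dd\bm u$, so that $\langle e,C\rangle=C(Ie)$. A smooth $f$ that vanishes whenever some $x_j=1$ is equal to $Ie$ with $e=(-1)^d\partial_1\cdots\partial_df$.

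\subsection{Reduction to a differential inequality}

For smooth $f$ and $g$, and $\bm U\sim C$, let
\begin{align*}
b_C(f)&=\int\Bigl\{\sum_j\partial_j(\sigma^{jj}\partial_jf)+\sum_{j<l}\sigma^{jl}\partial_j\partial_lf\Bigr\}\dd C,\\
\Lambda_Cf(\bm t)&=f(\bm t)+\sum_j\int\partial_jf(\bm x)\1(t_j\le x_j)\,\dd C(\bm x),\\
\Gamma_C(f,g)&=\Cov\{\Lambda_Cf(\bm U),\Lambda_Cg(\bm U)\}.
\end{align*}
Both $b_C(f)$ and $\Gamma_C(f,g)$ are continuous in $C$. If $f$ is a sum of functions of single coordinates, then $b_C(f)=0$ and $\Lambda_Cf$ is constant.

\begin{lem}\label{lem:exp}
For smooth $f$, we have $\Ex\,\Cb(f)=C(f)+b_C(f)/n+O(n^{-3/2})$ and
$$
\Cb(f)-C(f)=\frac1n\sum_{i=1}^n\{\Lambda_Cf(\bm U_i)-C(\Lambda_Cf)\}+r_n,
$$
where $\Ex|r_n|^k=O(n^{-k})$ for every $k\ge1$.
\end{lem}

\begin{proof}[\bf Proof]
Let $\hat U_{ij}=R_{ij}/(n+1)$. The law with d.f.\ $F_{n,R_{ij}}$ has mean $\hat U_{ij}$, variance $\hat U_{ij}(1-\hat U_{ij})/(n+2)$ and third absolute central moment $O(n^{-3/2})$. By Taylor's formula,
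\begin{equation}\label{eq:t1}
\Cb(f)=\frac1n\sum_{i=1}^n\Bigl\{f+\frac1{2n}\sum_j\sigma^{jj}\partial_j^2f\Bigr\}(\hat{\bm U}_i)+O(n^{-3/2}).
\end{equation}
Furthermore,
\begin{equation}\label{eq:t2}
\hat U_{ij}-U_{ij}=\frac1{n+1}\Bigl[1-2U_{ij}+\sum_{l\ne i}\{\1(U_{lj}<U_{ij})-U_{ij}\}\Bigr].
\end{equation}
Hence $\hat{\bm U}_i-\bm U_i$ is $O(n^{-1/2})$ in every $L^k$. Given $\bm U_i$, its coordinates have means $(1-2U_{ij})/(n+1)$ and covariances $\sigma^{jl}(\bm U_i)/n+O(n^{-2})$. Expanding \eqref{eq:t1} to second order about $\bm U_i$ gives the first claim.

Expanding to first order gives, up to $O(n^{-1})$ in every $L^k$,
$$
\frac1n\sum_if(\bm U_i)+\frac1{n(n-1)}\sum_{i\ne l}\sum_j\partial_jf(\bm U_i)\{\1(U_{lj}<U_{ij})-U_{ij}\}.
$$
The linear part of the Hoeffding decomposition of this statistic is as stated. Its degenerate part has a bounded kernel and is $O(n^{-1})$ in every $L^k$ \cite[Section~5.2.2]{Ser80}.
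\end{proof}

A smooth kernel $k(\bm x,\bm y_1,\dots,\bm y_m)$ defines a \emph{field} $\Phi$, which assigns to each $C$ the function $\Phi_C=\int k(\cdot,\bm y_1,\dots,\bm y_m)\,\dd C^{\otimes m}$. For a product kernel $f_0(\bm x)\prod_{r\ge1}f_r(\bm y_r)$, put
\begin{equation}\label{eq:B}
B_C(\Phi)=b_C(f_0)\prod_{r\ge1}C(f_r)+\sum_{r\ge1}\Gamma_C(f_0,f_r)\prod_{s\ge1,\,s\ne r}C(f_s).
\end{equation}
Applying $b_C$ and $\Lambda_C$ to one variable at a time extends this definition to all smooth kernels. The extension is linear in $k$ and continuous in $C$. It is bounded, uniformly in $C$, by a constant times the largest supremum norm of the derivatives of $k$ of order at most two.

It suffices to find a finite sum $\Phi$ of product kernels, with factors $f_{0,a}=Ie_a$ and $f_{r,a}$, such that
\begin{equation}\label{eq:goal}
\max_{C\in\Cc}B_C(\Phi)<0 .
\end{equation}
Indeed, let
$$
\delta_n=\Cb+\frac\gamma n\sum_a\Bigl\{\prod_{r\ge1}\Cb(f_{r,a})\Bigr\}e_a .
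$$
Lemma~\ref{lem:exp} gives $\Ex[\{\Cb(f_0)-C(f_0)\}\prod_{r\ge1}\Cb(f_r)]=B_C/n+O(n^{-3/2})$ for each product kernel. Expanding the square in the risk, we obtain
$$
n^2\,\mathrm{D}(\delta_n,C)\le2\gamma B_C(\Phi)+K\gamma^2+K\gamma n^{-1/2},
$$
and a small $\gamma>0$ proves the proposition.

\subsection{The bivariate case}

Let $d=2$. Regard copulas as d.f.s on $\R^2$ and put $D=C-\Pi$. Then $\sigma^{12}=D$ and $|D|\le1/4$, and all $\sigma^{jl}$ are Lipschitz on $\R^2$. Let $\Delta(C)=\int D^4\,\dd C$, which is continuous in $C$.

Fix a smooth nondecreasing $H$ with $H=0$ on $(-\infty,-1]$ and $H=1$ on $[1,\infty)$. For $h\in(0,1]$, let
$$
\iota_h^{\bm z}(\bm x)=H\{(z_1-x_1)/h\}H\{(z_2-x_2)/h\},\qquad D_h(\bm z)=C(\iota_h^{\bm z})-\Pi(\iota_h^{\bm z}).
$$
The function $D_h$ is an average of translates of $D$, so $|D_h-D|\le Kh$ and $|\nabla D_h|\le K$. In this subsection, constants do not depend on $h$.

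\begin{lem}\label{lem:high}
There are fields $\Phi^h$ and a constant $a>0$ such that $B_C(\Phi^h)\le-2a\Delta(C)+Kh^{1/5}$ for all $C\in\Cc$ and $h\in(0,1]$.
\end{lem}

\begin{proof}[\bf Proof]
Let $\eta\ge0$ be smooth and supported in $[-1,1]^2$, and let $w$ be a polynomial. For $\bm z\in\R^2$, let $f^{\bm z}(\bm x)=\eta\{(\bm x-\bm z)/h\}$ and $g^{\bm z}=\partial_1\partial_2f^{\bm z}$. Consider the field
$$
\Phi_C=\int w\{D_h(\bm z)\}\,C(g^{\bm z})\,f^{\bm z}\,\dd\bm z .
$$
Dropping $\bm z$ from the notation, \eqref{eq:B} gives
\begin{equation}\label{eq:Bh}
B_C(\Phi)=\int\bigl[w(D_h)\{C(g)b_C(f)+\Gamma_C(f,g)\}+w'(D_h)C(g)\Gamma_C(f,\iota_h)\bigr]\dd\bm z .
\end{equation}

\emph{Step 1: the leading terms.} Let $v(\bm z)=C(f^{\bm z})$, and denote its partial derivatives by subscripts. Let $m(\bm z)$ be the $C$-mass of $\bm z+[-h,h]^2$. Since the margins are uniform,
\begin{equation}\label{eq:m}
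m\le2h,\qquad\int m\,\dd\bm z=4h^2 .
\end{equation}
If $\phi=\partial^\alpha f$, then $C(\phi)=(-1)^{|\alpha|}\partial^\alpha v$ and $C(|\phi|)\le Kh^{-|\alpha|}m$. Freezing the Lipschitz coefficients at $\bm z$,
$$
b_C(f)=\sigma^{11}v_{11}+\sigma^{22}v_{22}+Dv_{12}+O(m/h).
$$
Similarly,
$$
\Lambda_C\phi(\bm t)=\phi(\bm t)+\sum_jC(\partial_j\phi)\1(t_j\le z_j)+r_\phi(\bm t),\qquad
|r_\phi(\bm t)|\le Kh^{-|\alpha|-1}m\sum_j\1(|t_j-z_j|\le h).
$$
Thus $C(|\phi|+|r_\phi|)\le Kh^{-|\alpha|}m$ and $\|\Lambda_C\phi-\phi\|_\infty\le Kh^{-|\alpha|-1}m$. Using also $\|\Lambda_C\iota_h\|_\infty\le3$, we get
$$
\Gamma_C(f,g)=C(fg)+\sum_{j,l}\sigma^{jl}v_jv_{12l}+O(m^2/h^3),\qquad\Gamma_C(f,\iota_h)=O(m/h).
$$
Insert these into \eqref{eq:Bh}, and integrate $w(D_h)\sigma^{jl}v_jv_{12l}$ by parts in $z_l$. Apart from terms in which the derivative falls on $w(D_h)\sigma^{jl}$, the sum over $j,l$ becomes $-w(D_h)(\sigma^{11}v_{11}+\sigma^{22}v_{22}+2Dv_{12})v_{12}$. The terms in $\sigma^{11}$ and $\sigma^{22}$ then cancel those coming from $b_C(f)$, and
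\begin{equation}\label{eq:lead}
B_C(\Phi)=-\int w(D_h)Dv_{12}^2\,\dd\bm z+\int w(D_h)C(fg)\,\dd\bm z+O\Bigl\{h^{-3}\int(|w|+|w'|)(D_h)\,m^2\,\dd\bm z\Bigr\}.
\end{equation}
By Fubini's theorem and a change of variables, the second integral is equal to
$$
-\Bigl(\int\partial_1\eta\,\partial_2\eta\Bigr)\int w(D)\,\dd C+O(h).
$$

\emph{Step 2: the choice of $\eta$ and $w$.} Take $\eta^+(\bm t)=\zeta\{2(t_1+t_2)\}\zeta(t_1-t_2)$, where $\zeta\ge0$ is smooth, nonzero and supported in $[-1,1]$. Then $a=\int\partial_1\eta^+\partial_2\eta^+>0$. For $\eta^-(\bm t)=\eta^+(t_1,-t_2)$, the same integral is $-a$. Let $w_\pm(s)=s^3\pm s^4$, and let $\Phi^h$ be the sum of the fields built from $(\eta^+,w_+)$ and $(\eta^-,w_-)$.

We have $(|w_\pm|+|w_\pm'|)(D_h)\le K(D^2+h^2)$ and $|w_\pm(D_h)-w_\pm(D)|\le Kh(D^2+h^2)$. Since $v_{12}^2\le Km^2/h^4$, replacing $D_h$ by $D$ in the first integral of \eqref{eq:lead} adds an error of the order already present. Moreover, $w_\pm(D)D\ge\frac34D^4$ and $w_+-w_-=2s^4$. From now on, $v$ refers to $\eta^+$. Using \eqref{eq:m},
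\begin{equation}\label{eq:EJ}
B_C(\Phi^h)\le-2a\Delta(C)-\tfrac34\Ec+K(J+h),\qquad\Ec=\int D^4v_{12}^2\,\dd\bm z,\quad J=h^{-3}\int D^2m^2\,\dd\bm z .
\end{equation}

\emph{Step 3: absorbing $J$.} Let $L\ge1$. Since $v\ge0$, for all $s,t\in[0,Lh]$,
$$
v(\bm z)\le\int_{\bm z+[0,Lh]^2}|v_{12}|+v(z_1+s,z_2)+v(z_1,z_2+t).
$$
By uniformity of the margins, the integral of $v$ along any horizontal or vertical line is at most $Kh^2$. Averaging over $s$ and $t$ thus bounds the last two terms by $Kh/L$. Also, $m(\bm z)\le Kh^{-2}\int_{\bm z+[-2h,2h]^2}v$. With $Q(\bm z)=\bm z+[-(L+2)h,(L+2)h]^2$, it follows that
$$
m(\bm z)\le K\int_{Q(\bm z)}|v_{12}|+Kh/L .
$$
Use this bound for one factor $m$ in $J$, and let $\bar m(\bm y)=\int_{Q(\bm y)}m$. As $D$ is Lipschitz,
$$
J\le K/L+Kh^{-3}\int|v_{12}|\,(D^2+L^2h^2)\,\bar m\,\dd\bm y .
$$
By \eqref{eq:m}, $\bar m\le KL^2h^3$, $\int\bar m\le KL^2h^4$ and $|v_{12}|\le K/h$. The Cauchy--Schwarz inequality then yields
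$$
J\le K\bigl(L^{-1}+L^2h^{1/2}\Ec^{1/2}+L^4h^2\bigr).
$$
Insert this into \eqref{eq:EJ} and maximize over $\Ec\ge0$. We get $B_C(\Phi^h)\le-2a\Delta(C)+K(L^{-1}+L^4h)$. Take $L=h^{-1/5}$.
\end{proof}

Lemma~\ref{lem:high} gives no gain on the compact set $\Zc=\{C:\Delta(C)=0\}$. This set contains $\Pi$, but also some singular copulas \cite{Yan70}. The next lemma uses the fact that sampling noise moves the estimator away from $\Zc$.

\begin{lem}\label{lem:zero}
There is a field $\Phi^0$ such that $B_C(\Phi^0)<0$ for all $C\in\Zc$.
\end{lem}

\begin{proof}[\bf Proof]
For a polynomial $f$, let $k_h(\bm x,\bm y)=f(\bm x)\{\iota_h^{\bm x}(\bm y)-x_1x_2\}$. Put
$$
T_h(C)=\iint k_h\,\dd C\,\dd C,\qquad\Psi^h_C=\int\{k_h(\cdot,\bm y)+k_h(\bm y,\cdot)\}\,\dd C(\bm y).
$$
Let $C\in\Zc$, so that $D=0$ $C$-almost everywhere. Then $T_h(C)=\int fD\,\dd C+O(h)=O(h)$. Next,
$$
\Lambda_C\Psi^h_C(\bm t)=\Psi^h_C(\bm t)+\sum_j\iint\{\partial_{x_j}k_h\,\1(t_j\le x_j)+\partial_{y_j}k_h\,\1(t_j\le y_j)\}\,\dd C(\bm x)\,\dd C(\bm y).
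$$
The terms containing $H'$ are $O(1/h)$ and cancel unless $|x_j-y_j|\le h$ and $t_j$ lies between $x_j$ and $y_j$. That set has $C\otimes C$-mass at most $4h^2$, so these terms contribute $O(h)$. The terms containing $\partial_jf$, and the term $\int k_h(\bm t,\bm y)\,\dd C(\bm y)$, carry a factor $D+O(h)$. Collecting the others, for $C$-almost all $\bm t$,
$$
\Lambda_C\Psi^h_C(\bm t)=\xi_f(\bm t)+\text{constant}+O(h),\qquad
\xi_f(\bm t)=\int f(\bm x)\prod_{j=1}^2\{\1(t_j\le x_j)-x_j\}\,\dd C(\bm x).
$$
Apply \eqref{eq:B} to the field $C\mapsto-T_{h^3}(C)\Psi^h_C$. Since $B_C(\Psi^h)=O(h^{-2})$, the result is
$$
-T_{h^3}(C)B_C(\Psi^h)-\Gamma_C(\Psi^h_C,\Psi^{h^3}_C)=-\Var_C\,\xi_f(\bm U)+O(h),
$$
uniformly on $\Zc$.

For each $C\in\Zc$, this variance is positive for some monomial $f$. Otherwise, since $\xi_f(\bm U)$ has mean $\int fD\,\dd C=0$, there would be a $\bm t$ with $\xi_f(\bm t)=0$ for all monomials $f$. The signed measure $\prod_j\{\1(t_j\le x_j)-x_j\}\,\dd C(\bm x)$ would then be zero. This is impossible, as the product has no zero in $(0,1)^2$.

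The variance is continuous in $C$. By compactness, there are finitely many monomials for which the sum of the variances is bounded away from zero on $\Zc$. Add the corresponding fields and take $h$ small.
\end{proof}

By Lemma~\ref{lem:zero} and compactness, there are $c,A>0$ such that $B_C(\Phi^0)\le-c+A\Delta(C)$ on all of $\Cc$. By Lemma~\ref{lem:high}, the field $\Phi^0+A\Phi^h/(2a)$ satisfies \eqref{eq:goal} for small $h$. Approximating its kernel by a polynomial, together with its derivatives of order at most two, preserves \eqref{eq:goal} and gives a finite sum of product kernels. Subtracting functions of single coordinates from each factor $f_0$ does not change $B_C$. We may thus assume that $f_0$ vanishes when $x_1=1$ or $x_2=1$, so that $f_0=Ie$. This settles the case $d=2$.

\subsection{Higher dimensions}

View the bivariate field as acting on the first two coordinates. Then $B_C$ depends only on the corresponding margin of $C$, and \eqref{eq:goal} still holds. It remains to make each $f_0$ vanish on the other upper faces.

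Let $\chi(x)=\zeta\{-\ln(1-x)/T\}$, where now $\zeta$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Replace $f_0$ by $\tilde f_0=f_0\prod_{j\ge3}\chi(x_j)$, which has the form $Ie$. We have $\chi=1$ on $[0,1-e^{-T}]$ and
$$
\int_0^1|\chi'|\le K,\qquad(1-x)|\chi'(x)|\le K/T,\qquad\int_0^1\bigl|\{x(1-x)\chi'\}'\bigr|\,\dd x\le K/T .
$$
Since $|\sigma^{jl}(\bm x)|\le1-x_l$ and the margins are uniform, $b_C(\tilde f_0)-b_C(f_0)=O(1/T)$. The function $\Lambda_C(\tilde f_0-f_0)$ is bounded, and it is within $O(e^{-T})$ of a constant on the set $\{\max_{j\ge3}t_j\le1-e^{-T}\}$. Its variance therefore tends to zero as $T\to\infty$, uniformly in $C$. So \eqref{eq:goal} is preserved for large $T$. \qed

\section{Proof of Proposition~\ref{prop:shrink}}
\label{app:shrink}

Let $e_1,e_2,\dots$ be an enumeration of the orthonormal basis of $L^2$ formed by the functions $\prod_j\sqrt2\sin(\pi k_ju_j)$. For $p\ge1$, let
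$$
\theta(C)=(\langle e_a,C\rangle)_{a\le p},\qquad\Sigma_C=(\Gamma_C(Ie_a,Ie_b))_{a,b\le p}.
$$
Put $\bm Y=\sqrt n\,\theta(\Cb)$ and $\bm\mu=\sqrt n\,\theta(C)$. By Lemma~\ref{lem:exp}, $\bm Y=\bm\mu+\bm S+\bm r$. Here $\bm S=n^{-1/2}\sum_i\bm\psi_i$, the $\bm\psi_i$ are independent, centered and bounded with covariance matrix $\Sigma_C$, and $\bm r=O(n^{-1/2})$ in every $L^k$. For $G:\R^p\to\R^p$, define
$$
\delta_n=\Cb+n^{-1/2}\sum_{a\le p}G_a(\bm Y)e_a,\qquad
\Sc_C(\bm y)=2\tr\{\Sigma_C\nabla G(\bm y)\}+|G(\bm y)|^2 .
$$

\begin{lem}[Approximate Stein identity]\label{lem:stein}
Suppose that $|G|+|\nabla G|+|\nabla^2G|\le\bar V\le K$, where $\bar V(\bm y')\le K(1+|\bm y-\bm y'|)^K\bar V(\bm y)$ for all $\bm y,\bm y'$. Then
$$
n\,\mathrm{D}(\delta_n,C)=\Ex\,\Sc_C(\bm\mu+\bm S)+O\{n^{-1/2}\bar V(\bm\mu)\}.
$$
\end{lem}

\begin{proof}[\bf Proof]
We have $n\,\mathrm{D}(\delta_n,C)=\Ex\{2\langle G(\bm Y),\bm Y-\bm\mu\rangle+|G(\bm Y)|^2\}$. All moments of $\bm S$ are bounded, so deleting $\bm r$ costs $O\{n^{-1/2}\bar V(\bm\mu)\}$. By symmetry,
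$$
\Ex\langle G(\bm\mu+\bm S),\bm S\rangle=\sqrt n\,\Ex\langle G(\bm\mu+\bm S),\bm\psi_1\rangle.
$$
Expand $G$ to first order about $\bm\mu+\bm S-n^{-1/2}\bm\psi_1$, which is independent of $\bm\psi_1$. This gives $\Ex\tr\{\Sigma_C\nabla G(\bm\mu+\bm S)\}$ up to an error of the same order.
\end{proof}

\emph{Step 1: a local metric.} Fix a copula $C_0$, an integer $p_0$ and a positive definite $p_0\times p_0$ matrix $P_0$. Let $\alpha_0$ and $\lambda_0$ be the trace and the largest eigenvalue of $\Sigma_{C_0}P_0$, computed with $p=p_0$. Let $\eps>0$.

The basis is complete and $\Cc$ is compact. So, for all large $p$ and small $t_0>0$, the inequality $|\theta(C)-\theta(C_0)|\le t_0$ forces $C$ into any given neighborhood of $C_0$. It then forces the upper left $p_0\times p_0$ block of $\Sigma_C$ to be as close as we wish to that of $\Sigma_{C_0}$. Fix such $p$ and $t_0$, and call $C$ \emph{near} if this inequality holds. Let $P=\mathrm{diag}(P_0,\eps'I_{p-p_0})$. Since $\Sigma_C$ is bounded, for all small $\eps'>0$ and all near $C$,
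$$
\tr(\Sigma_CP)\ge\alpha_0-\eps,\qquad\lambda_{\max}(\Sigma_CP)\le\lambda_0+\eps .
$$

Let $q>0$, and let $\varphi$ be smooth and decreasing on $[0,\infty)$. Assume that $\varphi(s)$ is of exact order $(1+s)^{-1-q}$, that its first two derivatives are $O\{(1+s)^{-2-q}\}$ and $O\{(1+s)^{-3-q}\}$, and that $-s\varphi'(s)\le(1+q)\varphi(s)$. Put $G^0(\bm y)=-\varphi(s)P\bm y$ with $s=\bm y^\top P\bm y$. For near $C$,
\begin{equation}\label{eq:div}
\tr\{\Sigma_C\nabla G^0(\bm y)\}=-\varphi(s)\tr(\Sigma_CP)-2\varphi'(s)\,\bm y^\top P\Sigma_CP\bm y
\le-\varphi(s)\{\alpha_0-\eps-2(1+q)(\lambda_0+\eps)\}.
\end{equation}

\emph{Step 2: a uniform risk bound.} Let $\Xi_n$ be a finite set of points within distance $t_0\sqrt n/2$ of $\sqrt n\,\theta(C_0)$. Assume that every ball of radius $r$ contains at most $K(1+r)^\ell$ of them, where $\ell<2q$. Let
$$
G(\bm y)=\sum_{\bm\xi\in\Xi_n}G^0(\bm y-\bm\xi),\qquad V(\bm y)=\sum_{\bm\xi\in\Xi_n}(1+|\bm y-\bm\xi|)^{-2-2q}.
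$$
Then $\sum_{\bm\xi}(1+|\bm y-\bm\xi|)^{-2q}\le K$. Lemma~\ref{lem:stein} applies with $\bar V(\bm y)=K\sum_{\bm\xi}(1+|\bm y-\bm\xi|)^{-1-2q}$. The Cauchy--Schwarz inequality gives $|G|^2\le KV$, so that $|\Sc_C|\le KV$. As the moments of $\bm S$ are bounded, $cV(\bm\mu)\le\Ex V(\bm\mu+\bm S)\le KV(\bm\mu)$. We claim that, if
\begin{equation}\label{eq:super}
\Sc_C\le-cV\quad\text{for all near }C,
\end{equation}
then, with another $c>0$ and uniformly over $C\in\Cc$,
\begin{equation}\label{eq:unif}
n\,\mathrm{D}(\delta_n,C)\le-cV(\bm\mu)\1(C\text{ is near})+o(n^{-1}).
\end{equation}
If $C$ is not near, all $O(n^{\ell/2})$ points of $\Xi_n$ are at distance at least $t_0\sqrt n/2$ from $\bm\mu$. Both $V(\bm\mu)$ and $n^{-1/2}\bar V(\bm\mu)$ are then $O(n^{\ell/2-1-q})=o(n^{-1})$. If $C$ is near, split the sum defining $\bar V(\bm\mu)$ according to whether $|\bm\mu-\bm\xi|\le t_1\sqrt n$. This gives
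$$
n^{-1/2}\bar V(\bm\mu)\le K(t_1+n^{-1/2})V(\bm\mu)+o(n^{-1}),
$$
and \eqref{eq:unif} follows for small $t_1$.

\emph{Step 3: proof of (a).} By compactness and convexity of the risk, it suffices to treat $\{C_t:t\in T\}$ when $T$ is a sufficiently small closed ball about a given parameter value. Let $C_0$ be the copula at its center.

The matrix $\Sigma_{C_0}$ is positive definite for every $p$. Indeed, if $\Gamma_{C_0}(Ie,Ie)=0$, positivity of the density makes $\Lambda_{C_0}Ie$ constant. Then $Ie$ is a sum of functions of single coordinates, and $e=0$.

Take $q=\ell+1$, $p_0>2q+3$ and $P_0=\Sigma_{C_0}^{-1}$, so that $\alpha_0=p_0$ and $\lambda_0=1$. Choose $\eps$ so that the braces in \eqref{eq:div} are positive. Choose $p$ so large that the derivative of $t\mapsto\theta(C_t)$ is injective at the center. For $T$ small, this map is bi-Lipschitz on $T$ and stays within $t_0/2$ of $\theta(C_0)$. Step~2 then applies to
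$$
\Xi_n=\{\sqrt n\,\theta(C_t):t\in T\cap n^{-1/2}\mathbb Z^\ell\}.
$$
Take $\varphi(s)=\gamma(1+s)^{-1-q}$. For near $C$, \eqref{eq:div} gives $\Sc_C\le(-c\gamma+K\gamma^2)V$, so \eqref{eq:super} holds for small $\gamma$. If $C=C_t$ with $t\in T$, then $\bm\mu$ is within a bounded distance of $\Xi_n$, so that $V(\bm\mu)\ge c$. Now \eqref{eq:unif} proves (a).

\emph{Step 4: proof of (b).} Let $d=2$, $C_0=\Pi$, $P_0=I_{p_0}$, $\ell=0$ and $\Xi_n=\{\sqrt n\,\theta(\Pi)\}$. We have
$$
\Gamma_\Pi(Ie,Ie')=\iint e(\bm u)e'(\bm v)\prod_{j=1}^2\{\min(u_j,v_j)-u_jv_j\}\,\dd\bm u\,\dd\bm v .
$$
Thus $\Sigma_\Pi$ is diagonal, with entries $\lambda_a=(\pi^2k_1k_2)^{-2}$. These satisfy $\max_a\lambda_a=\pi^{-4}$, $\sum_a\lambda_a=1/36$ and $\sum_a\lambda_a^2=1/90^2$. Let $a_0=1/72$, $q=1/100$ and
$$
\varphi(s)=\{1+(s/a_0)^k\}^{-1/k}(1+s/k)^{-q},\qquad k\in\mathbb N .
$$
This function meets the requirements of Step~1, and $s\varphi(s)\le a_0$. For $\eps'\le1$, we get $|G^0|^2\le a_0\varphi(s)$. Since
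$$
\frac2{36}-\frac{4(1+q)}{\pi^4}-a_0>0,
$$
\eqref{eq:div} shows that \eqref{eq:super} holds for large $p_0$ and small $\eps$, whatever $k$ is. Hence \eqref{eq:unif} holds.

At $C=\Pi$, the central limit theorem and the moment bounds give
$$
n\,\mathrm{D}(\delta_n,\Pi)\to\Ex\{|\bm Z+G^0(\bm Z)|^2-|\bm Z|^2\},\qquad\bm Z\sim N(\bm0,\Sigma_\Pi).
$$
Let successively $\eps'\to0$, $k\to\infty$ and $p_0\to\infty$. This limit then tends to $\Ex\{(X-a_0)_+^2/X\}-1/36$, where $X=\sum_a\lambda_aN_a^2$ and the $N_a$ are independent standard normal variables. Since $(x-a_0)_+^2/x\le4x^2/(27a_0)$,
$$
\Ex\frac{(X-a_0)_+^2}X\le\frac{32}3\Bigl(\frac1{36^2}+\frac2{90^2}\Bigr)=\frac1{36}\cdot\frac{88}{225}<\frac1{36}\cdot\frac25 .
$$
For suitable $p_0$, $k$ and $\eps'$, the limit is therefore below $-1/60$. \qed

\section{Proof of Theorem~\ref{thm:alln}}
\label{app:alln}

Let $\delta$ be $\Cb$ or $C_n^\rho$. For a prior $\pi$ on $\Cc$ and a $\Cc$-valued estimator $\delta'$, consider
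$$
\int\{\Rc(\delta',C)-\Rc(\delta,C)\}\,\dd\pi(C).
$$
This is continuous on a product of compact convex sets, convex in $\delta'$ and affine in $\pi$. Its minimum over $\delta'$ is $-\Ex\|\delta-\Ex_\pi(C\mid\bm R)\|^2$. By the minimax theorem \cite{Sio58} and Lemma~\ref{lem:adm}, it suffices to show that no prior satisfies
\begin{equation}\label{eq:bayes}
\Ex_\pi(C\mid\bm R)=\delta\quad\text{almost surely}.
\end{equation}
The bivariate margins of $\delta$ are the corresponding bivariate estimators, so we may take $d=2$.

Suppose that \eqref{eq:bayes} holds. Let $\sigma$ be the permutation with $\sigma(R_{i1})=R_{i2}$, and let $\delta_\sigma$ be the value of $\delta$. Write $p_C(\sigma)$ for the probability of $\sigma$ under $C$, and put $m(\sigma)=\int p_C(\sigma)\,\dd\pi(C)$. The prior mean $\sum_\sigma m(\sigma)\delta_\sigma$ is absolutely continuous, so $\pi(\{M,W\})<1$.

If $C\ne W$, the support of $C$ contains two strictly concordant points. Drawing one observation near the lower point and $n-1$ near the upper one shows that $\sigma(1)=1$ has positive probability. Likewise, $\sigma(1)\ne1$ has positive probability if $C\ne M$. In particular, $m(\sigma)>0$ for some $\sigma$ with $\sigma(1)=1$.

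As $\eps\to0$, $\delta_\sigma(\eps,\eps)$ is of exact order $\eps^2$ if $\sigma(1)=1$, and is $O(\eps^3)$ otherwise. For $\Cb$, this holds because $F_{n,r}(\eps)$ is of exact order $\eps^r$. For $C_n^\rho$, it follows from the result for $\Cb$, since $F^\rho_{n,r}(\eps)\le n\eps$ and $F^\rho_{n,1}(\eps)\ge\eps$.

Let $\pi_\eps$ be the prior proportional to $C(\eps,\eps)\,\dd\pi(C)$. By \eqref{eq:bayes}, the probability of $\sigma$ under $\pi_\eps$ is proportional to $m(\sigma)\delta_\sigma(\eps,\eps)$. Let $\pi_0$ be a weak limit point of $\pi_\eps$ as $\eps\to0$. Under $\pi_0$, a permutation has positive probability if and only if $\sigma(1)=1$ and $m(\sigma)>0$. Thus $\sigma(1)=1$ almost surely, which forces $\pi_0(\{M\})=1$. It follows that $m(\sigma)=0$ for every $\sigma$ with $\sigma(1)=1$ other than the identity.

Consequently, for $\pi$-almost every $C$, three observations form the pattern $132$ with probability zero. Otherwise, placing $n-3$ further observations near the third point would produce such a $\sigma$. Both estimators commute with the reflections $x_j\mapsto1-x_j$, so the patterns $213$, $231$ and $312$ are excluded too. All triples of observations are thus monotone.

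If such a $C$ were neither $M$ nor $W$, then with positive probability the pair $(\bm U_1,\bm U_2)$ would be concordant and the pair $(\bm U_3,\bm U_4)$ discordant. The pair $(\bm U_2,\bm U_3)$ would have to be both. Hence $\pi(\{M,W\})=1$, a contradiction. \qed

\section{Proofs of Proposition~\ref{prop:KY} and Theorem~\ref{thm:dir}}
\label{app:rest}

\begin{proof}[\bf Proof of Proposition~\ref{prop:KY}]
Choose $\omega_n\in2\pi\mathbb N$ with $\omega_n/\sqrt n\to1$, and let
$$
A_n(\bm u)=u_1u_2+\omega_n^{-1}\sin(\omega_nu_1)\,u_2(1-u_2).
$$
This is a copula with density $1+(1-2u_2)\cos(\omega_nu_1)$. Under $A_n$, the process $\alpha_n=\sqrt n(G_n-A_n)$ converges weakly to the $\Pi$-Brownian bridge \cite[Section~2.8.3]{vdVW96}. Let $\alpha_{nj}$ and $G_{nj}$ denote the margins of $\alpha_n$ and $G_n$. Uniformly in $\bm w$,
$$
C_n(\bm w)=G_n\{G_{n1}^{-1}(w_1),G_{n2}^{-1}(w_2)\}+O(n^{-1}),\qquad
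G_{nj}^{-1}(w_j)=w_j-n^{-1/2}\alpha_{nj}(w_j)+o_\Pr(n^{-1/2}).
$$
Fix $\bm u\in(0,1)^2$, and put $Z_n=\alpha_n(\bm u)-u_2\alpha_{n1}(u_1)-u_1\alpha_{n2}(u_2)$ and $N_n=\alpha_{n1}(u_1)$. Uniformly over bounded $\bm y=\sqrt n(\bm w-\bm u)$,
$$
\sqrt n\{C_n(\bm w)-A_n(\bm u)\}=Z_n+u_2y_1+u_1y_2+u_2(1-u_2)\{\sin(\omega_nu_1+y_1-N_n)-\sin(\omega_nu_1)\}+o_\Pr(1).
$$
For all $\bm y$, the left side is bounded by $K(1+\|\alpha_n\|_\infty+|\bm y|)$. Under $\nu_{\bm u}$, the vector $\bm y$ is centered with bounded variance, and $y_1$ is asymptotically normal with variance $\rho u_1(1-u_1)$. Let $\phi=e^{-u_1(1-u_1)/2}$. Integrating over $\bm w$, the error of the estimator \eqref{eq:mix} at $\bm u$, multiplied by $\sqrt n$, is
$$
Z_n+u_2(1-u_2)\{\phi^\rho\sin(\omega_nu_1-N_n)-\sin(\omega_nu_1)\}+o_\Pr(1).
$$
It is also bounded by $K(1+\|\alpha_n\|_\infty)$, so its square is uniformly integrable. The variables $Z_n$ and $N_n$ are asymptotically independent, centered and normal, with variances $u_1(1-u_1)u_2(1-u_2)$ and $u_1(1-u_1)$. Take second moments, integrate over $\bm u$ and use the Riemann--Lebesgue lemma. Then $n$ times the risk converges to
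$$
\frac1{36}+\frac1{60}\int_0^1(\phi^{2\rho}-2\phi^{\rho+1}+1)\,\dd u_1=\frac1{36}+\frac1{60}\int_0^1\{(\phi^\rho-\phi)^2+1-\phi^2\}\,\dd u_1 .
$$
Subtract the value for $\rho=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:dir}]
Let $\bm\tau$ be a $k\times d$ matrix whose columns are permutations of $\{1,\dots,k\}$, and let $\bm w$ be a vector of $k$ positive probabilities. Let $S_{\bm\tau,\bm w}$ be the d.f.\ of the vector with coordinates
$$
Tw_I+\sum_{b=1}^kw_b\1(\tau_{bj}<\tau_{Ij}),\qquad j\in\{1,\dots,d\},
$$
where $\Pr(I=a)=w_a$ and $T$ is uniform on $[0,1]$ and independent of $I$. This is a copula supported on $k$ increasing segments, that is, a shuffle of $M$ \cite{MST92}.

Let $\bm w$ be Dirichlet$(1,\dots,1)$ with $n$ components. Then $I$ is uniform and, given $I=i$, $\bm w$ is Dirichlet with $i$th parameter $2$ and the others equal to $1$. Splitting $w_i$ into $Tw_i$ and $(1-T)w_i$ gives $n+1$ weights with the law Dirichlet$(1,\dots,1)$. Hence $\Cd=\Ex\,S_{\bm R,\bm w}$.

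Say that row $i'$ of $\bm R$ follows row $i$ if $R_{i'j}=R_{ij}+1$ for all $j$. The maximal chains for this relation partition the rows into \emph{blocks}, of sizes $n_1,\dots,n_k$ say. Collapsing each block to one row, and ordering the rows by the first column, gives a $k\times d$ rank matrix $\bm\tau$ in which no row follows another. We call it the \emph{reduction} of $\bm R$. Merging the segments of a block does not change a shuffle. By the aggregation property of the Dirichlet distribution,
\begin{equation}\label{eq:agg}
\Cd=\Ex\,S_{\bm\tau,\bm w},\qquad\bm w\sim\text{Dirichlet}(n_1,\dots,n_k).
\end{equation}

Let $\delta$ have a risk nowhere larger than that of $\Cd$. We show by induction on $k$ that $\delta=\Cd$ at every $\bm R$ with $k$ blocks. Assume this for fewer than $k$ blocks, and fix a reduction $\bm\tau$ with $k$ rows. A sample from $S_{\bm\tau,\bm w}$ that misses a segment has fewer than $k$ blocks. A sample that meets all segments has reduction $\bm\tau$, and each such $\bm R$ has probability $\prod_aw_a^{n_a}/n_a!$. Therefore, for all $\bm w$,
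$$
\sum_{\bm R\text{ with reduction }\bm\tau}\ \prod_{a=1}^k\frac{w_a^{n_a}}{n_a!}\ \bigl\{\|\delta(\bm R)-S_{\bm\tau,\bm w}\|^2-\|\Cd(\bm R)-S_{\bm\tau,\bm w}\|^2\bigr\}\le0 .
$$
Integrate over the simplex against $\prod_aw_a^{-1}\,\dd\bm w$. Each term is integrable because all $n_a\ge1$. By \eqref{eq:agg}, the result is a combination with positive coefficients of the numbers $\|\delta(\bm R)-\Cd(\bm R)\|^2$. All of them must vanish, which completes the induction.

For the second claim, let $t_{ij}(u)=\min\{F_{n,R_{ij}}(u),1-F_{n,R_{ij}}(u)\}$. By Sklar's theorem, the $i$th kernels of $\Cd$ and $\Cb$ are two copulas evaluated at the same point $(F_{n,R_{ij}}(u_j))_j$. Round every coordinate of this point to the nearer of $0$ and $1$, except one at which $t_{ij}(u_j)$ is largest. All copulas agree at the rounded point. By the Lipschitz property,
$$
|\Cd-\Cb|\le2\sum_{j<l}\zeta_{jl},\qquad\zeta_{jl}(\bm u)=\frac1n\sum_{i=1}^n\min\{t_{ij}(u_j),t_{il}(u_l)\}.
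$$
Hoeffding's inequality gives $t_{ij}(u)\le\exp\{-2n(u-R_{ij}/n)^2\}$. Since each column of $\bm R$ is a permutation, $\|\zeta_{jl}\|_\infty\le Kn^{-1/2}$. Bounding the minimum by the geometric mean gives $\int\zeta_{jl}\le\pi/n$. Hence $\|\zeta_{jl}\|^2\le Kn^{-3/2}$.
\end{proof}

\end{document}
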